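\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\cov}{\mathrel{\lhd}}
\newcommand{\wc}{\Subset}
\newcommand{\ball}{\mathsf{b}}
\newcommand{\Ball}{\mathrm{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\FTop}{\mathbf{FTop}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Embedding complete uniform spaces into formal topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palmgren and Kawai used the localic completion to embed the locally
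compact metric and uniform spaces of Bishop's mathematics fully and
faithfully into formal topologies. Beyond local compactness the method
breaks down: a continuous function on Baire space need not come from a
map of localic completions.

We show that the embedding nevertheless extends to all complete uniform
spaces. The extension is full and faithful for the notion of continuity
of Bishop and Bridges. Its values are overt, completely regular and
set-presented, and it preserves products with locally compact spaces.
A variant embeds a cartesian closed category of complete uniform spaces.
Both are constructed in CZF, without choice or the Regular Extension
Axiom.

We also prove that two improvements are impossible. A full extension to
incomplete metric spaces implies LLPO. Moreover, in a model of IZF with
Dependent Choice and the Fan theorem, no extension whatsoever preserves
the product $\Z^{\N}\times\Z^{\N}$.
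\end{abstract}

\maketitle

\section{Introduction}

Constructive mathematics has two established approaches to topology:
Bishop's theory of metric and uniform spaces \cite{Bishop}, and formal
topology, the predicative theory of locales. The usual passage from a
space to its frame of open subsets does not reconcile them, because it
sends $[0,1]$ to a locale whose compactness cannot be proved.

Palmgren \cite{Palmgren07} found a better passage. He showed that the
localic completion $\U$ of Vickers \cite{Vickers} embeds locally compact
metric spaces fully and faithfully into formal topologies. This was
extended to open subspaces of such spaces by Palmgren \cite{Palmgren10},
and to locally compact uniform spaces by Kawai \cite{Kawai17}. These
results leave out Baire space, the infinite-dimensional Banach spaces,
and most spaces of functions.

On a general metric space, Bishop's school calls a function continuous
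if it is uniformly continuous near every compact image \cite{Bridges}.
Palmgren \cite{Palmgren14} proved that maps between localic completions
are continuous in this sense. Kawai \cite{Kawai18} showed that the
converse is unprovable, already for functions from Baire space to $\N$.
Thus $\U$ itself cannot embed the complete metric spaces. This leaves the
question whether their theory can be made part of formal topology in
some other way, compatibly with the locally compact case.

The aim of this paper is to answer this question, and to determine the
limits of any answer. Our main results are as follows.

In Section \ref{sec:K}, we associate with a uniform space $X$ a formal
topology $\K(X)$. It has the same base as $\U(X)$, and its covers are
tested on totally bounded subsets. In Section \ref{sec:Emb}, we prove
that $\K$ is a full and faithful functor on all complete uniform spaces,
and that it coincides with $\U$ on the locally compact ones
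(Theorem \ref{thm:Main}). It preserves and reflects compactness, and it
preserves products with locally compact spaces. We also embed the
cartesian closed category whose morphisms are the functions uniformly
continuous \emph{on} compact subsets (Theorem \ref{thm:CCC}).
In Section \ref{sec:PF}, we show that for a complete metric space $X$,
the topology $\K(X)$ is the join of the compact overt subtopologies of
$\U(X)$ (Theorem \ref{thm:Join}). This identifies the point-free content
of Bishop's notion of continuity.
In Section \ref{sec:Opt}, we show that completeness cannot be dropped
(Theorem \ref{thm:LLPO}), and that no extension of $\U$ can be proved to
preserve binary products (Theorem \ref{thm:NoProd}). The latter theorem
concerns arbitrary functors, full or not.

Testing a topology on compact subsets is a classical device
\cite{Steenrod}. Escard\'o \cite{Escardo} studied it for locales, and
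Escard\'o and Xu \cite{EX} used probes from Cantor space to build a
constructive cartesian closed category. Our cover is modelled on Kawai's
description of the cover of $\U(X)$ for locally compact $X$, and the
continuity argument in Proposition \ref{prop:Full} adapts
\cite{Palmgren14}. Section \ref{sec:PF} uses the connection between
overtness and locatedness found by Spitters \cite{Spitters}. The proof
of Theorem \ref{thm:NoProd} combines the idea behind the closed subgroup
theorem for localic groups \cite{IKPR} with a failure of bar induction
of the kind discovered by Fourman and Hyland \cite{FH}.

Unless stated otherwise, we work in CZF \cite{AR}. Uses of the Regular
Extension Axiom (REA) and of Dependent Choice (DC) are indicated. REA is
understood whenever we mention the cover of $\U(X)$ for a space that
need not be locally compact.

\begin{notation}
$\Fin(S)$ is the set of finitely enumerable subsets of $S$. For a
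relation $r$, we write $rU$ for the image and $r^{-}U$ for the inverse
image of a subset $U$. The initial segment of length $n$ of a sequence
$x$ is $\overline{x}n$, and $[\sigma]$ is the set of infinite sequences
extending $\sigma$. \emph{Fullness} is the following theorem of CZF: for
sets $I$ and $J$, there is a set of total relations from $I$ to $J$ such
that every total relation from $I$ to $J$ includes one of them. We call
such a set \emph{full}.
\end{notation}

\section{Preliminaries}

We use the conventions of \cite{Kawai17}, where further background can
be found.

\subsection{Formal topologies}
A \emph{formal topology} $\mathcal{S}$ consists of a preordered set
$(S,\leq)$ and a \emph{cover} $\cov$. This is a relation between elements
and subsets of $S$ such that each $\{a \mid a\cov U\}$ is a set, and
\begin{gather*}
 U\cov U, \qquad a\leq b \implies a\cov\{b\}, \qquad
 a\cov U\cov V \implies a\cov V,\\
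 a\cov U \ \&\ a\cov V \implies a\cov U\downarrow V.
\end{gather*}
Here $U\cov V$ means that $a\cov V$ for all $a\in U$, and
$U\downarrow V$ consists of the elements lying below a member of $U$ and
below a member of $V$.

A \emph{formal topology map} $r\colon\mathcal{S}\to\mathcal{S}'$ is a
relation $r\subseteq S\times S'$ such that
\begin{enumerate}
 \item[(M1)] $S\cov r^{-}S'$,
 \item[(M2)] $r^{-}a\downarrow r^{-}b\cov r^{-}(a\downarrow b)$,
 \item[(M3)] $a\cov' U\implies r^{-}a\cov r^{-}U$.
\end{enumerate}
Two maps $r,s$ are equal if $r^{-}a$ and $s^{-}a$ cover each other for
every $a$. The resulting category is $\FTop$.

A subset $\alpha\subseteq S$ is \emph{splitting} if it meets $U$ whenever
$a\in\alpha$ and $a\cov U$. It is a \emph{formal point} if, in addition,
it is inhabited and meets $a\downarrow b$ for all $a,b\in\alpha$. A map
$r$ sends a formal point $\alpha$ to the formal point $r\alpha$.

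A formal topology is \emph{overt} if it has a splitting subset $\Pos$
with $a\cov\{a\}\cap\Pos$ for all $a$. It is \emph{compact} if $S\cov U$
implies $S\cov U_0$ for some $U_0\in\Fin(U)$. It is \emph{set-presented}
if there is a set $\mathcal{D}$ of subsets of $S$ such that $a\cov U$
implies $a\cov U'\subseteq U$ for some $U'\in\mathcal{D}$. Set-presented
formal topologies are inductively generated, and under REA they have
products \cite{Aczel,CSSV}. A \emph{subtopology} is given by a larger
cover on the same preordered set. The join of a set of subtopologies is
given by the intersection of their covers.

\subsection{Uniform spaces and localic completions}
A \emph{uniform space} is a set $X$ with an inhabited set $M$ of
pseudometrics, valued in the Dedekind reals. We require that $M$ is
closed under binary maxima, and that $x=y$ whenever $d(x,y)=0$ for all
$d\in M$. A \emph{radius} is a pair $(d,\eps)$ with $d\in M$ and $\eps$ a
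positive rational. The set $U_X$ of \emph{formal balls} consists of the
symbols $\ball_d(x,\eps)$, ordered by
\[
 \ball_d(y,\delta)\leq\ball_\rho(x,\eps)
 \iff \rho\leq d \ \&\ \rho(x,y)+\delta\leq\eps .
\]
The relation $<$ is obtained by making the last inequality strict, and
$V<U$ means that each $v\in V$ has some $u\in U$ with $v<u$. For
$a=\ball_d(x,\eps)$ and $U\subseteq U_X$, put
\[
 a_*=\Ball_d(x,\eps)=\{y\mid d(x,y)<\eps\},\qquad
 U_*=\bigcup_{u\in U}u_*,\qquad
 \Diamond y=\{b\in U_X\mid y\in b_*\}.
\]
We use three elementary facts without comment. If $a\leq b$, then
$a_*\subseteq b_*$. If $\ball_d(x,\eps)<a$, then
$\ball_d(x,\eps+\eta)<a$ for some $\eta>0$. If $x\in a_*$, then
$\ball_d(x,\eps)<a$ for some radius $(d,\eps)$.

The \emph{localic completion} $\U(X)$ has the least cover $\cov_{\U}$ on
$(U_X,\leq)$ that satisfies
\begin{enumerate}
 \item[(U1)] $a\cov\{b\mid b<a\}$,
 \item[(U2)] $a\cov\C_d^\eps$ for each radius $(d,\eps)$, where
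 $\C_d^\eps=\{\ball_d(x,\eps)\mid x\in X\}$.
\end{enumerate}
The space $X$ is \emph{complete} if its Cauchy filters converge.
Equivalently, every formal point of $\U(X)$ is of the form $\Diamond x$
\cite[Section 3.4.3]{Kawai17}. Being a formal point of $\U(X)$ can be
expressed directly in terms of (U1) and (U2), so this does not need REA.

A subset $A\subseteq X$ is \emph{totally bounded} if for every radius
$(d,\eps)$ it has a \emph{net}, i.e.\ some $Z\in\Fin(A)$ with
$A\subseteq\bigcup_{z\in Z}\Ball_d(z,\eps)$. Such a set is either empty
or contained in a ball. It is \emph{compact} if it is also complete. In
a complete space, the closure of a totally bounded set is compact. The
space $X$ is \emph{locally compact} if every ball is contained in a
compact subset.

We need the following results of Kawai \cite{Kawai17}.
\begin{enumerate}
 \item[(K1)] (Sections 4.2 and 4.3.) A locally compact space $X$ is
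 complete. For such $X$, we have $a\cov_{\U}U$ if and only if for every
 $b<a$ there is $V\in\Fin(U_X)$ with $b_*\subseteq V_*$ and $V<U$.
 \item[(K2)] (Section 3.3.) $\U(X\times Y)\cong\U(X)\times\U(Y)$. The
 ball $\ball_{(d,\rho)}((x,y),\eps)$ corresponds to the rectangle
 $\ball_d(x,\eps)\times\ball_\rho(y,\eps)$.
 \item[(K3)] (Section 4.1.) $\U(X)$ is completely regular. The proof
 uses only (U1) and (U2), so it applies to every cover on $(U_X,\leq)$
 that satisfies them.
\end{enumerate}

\section{The compactly generated completion}\label{sec:K}

Throughout this section, $(X,M)$ is an arbitrary uniform space.

\subsection{Well-containment}

\begin{defi}
A subset $A\subseteq X$ is \emph{well contained} in $U\subseteq U_X$,
written $A\wc U$, if there is a radius $(d,\eps)$ such that
\[
 (\forall x\in A)(\exists u\in U)\ \ball_d(x,\eps)\leq u .
\]
\end{defi}

A radius witnessing $A\wc U$ remains a witness if we enlarge $d$ or
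decrease $\eps$. Hence finitely many instances of $\wc$ have a common
witness.

\begin{lem}\label{lem:wc}
\leavevmode
\begin{enumerate}
 \item If $A\wc U$, then $A\subseteq U_*$.
 \item If $A\wc U$ and $A\wc W$, then $A\wc U\downarrow W$.
 \item If $A_i\wc U$ for each $i<n$, then $\bigcup_{i<n}A_i\wc U$.
 \item If $b<a$, then $b_*\wc\{a\}$.
 \item Let $A$ be totally bounded, $b<b'$, and $A\cap b'_*\wc U$. Then
 there is $V\in\Fin(U_X)$ with $A\cap b_*\subseteq V_*$ and $V<U$.
 Consequently, $A\cap b_*\wc U_0$ for some $U_0\in\Fin(U)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) is clear, and (2) and (3) follow by taking a common witness. For
(4), write $b=\ball_\rho(c,r)$ and choose $\eta$ with
$\ball_\rho(c,r+\eta)\leq a$. Then $(\rho,\eta)$ is a witness.

(5) Write $b=\ball_\rho(c,r)$ and choose $\eta$ with
$\ball_\rho(c,r+2\eta)\leq b'$. Let $(d,\eps)$ witness
$A\cap b'_*\wc U$, with $\rho\leq d$ and $\eps\leq\eta$. Let $Z$ be a net
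of $A$ for $(d,\eps/2)$. Write $Z=Z^+\cup Z^-$ with finitely enumerable
parts, so that $\rho(c,z)<r+2\eta$ on $Z^+$ and $\rho(c,z)>r+\eta$ on
$Z^-$. Put
\[
 V=\{\ball_d(z,\eps/2)\mid z\in Z^+\}.
\]
Since $Z^+\subseteq A\cap b'_*$, we have $V<U$. If $x\in A\cap b_*$,
take $z\in Z$ with $d(x,z)<\eps/2$. Then $\rho(c,z)<r+\eta$, so
$z\in Z^+$ and $x\in V_*$. The last assertion follows from (3) and (4).
\end{proof}

For a totally bounded set $A\subseteq X$, define
\[
 a\cov_A U \iff (\forall b<a)\ A\cap b_*\wc U .
\]

\begin{lem}\label{lem:covA}
The relation $\cov_A$ is a cover on $(U_X,\leq)$ that satisfies
\textup{(U1)} and \textup{(U2)}. The formal topology that it defines is
compact and overt. Moreover,
\begin{enumerate}
 \item $a\cov_A U$ implies $A\cap a_*\subseteq U_*$;
 \item $U_X\cov_A U$ if and only if $A\wc U$.
\end{enumerate}
\end{lem}
\begin{proof}
The definition of $\cov_A$ is a bounded formula. The first two axioms of
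a cover and (U1) follow from Lemma \ref{lem:wc}(4). The axiom for
$\downarrow$ follows from Lemma \ref{lem:wc}(2), and (U2) holds because
$X\wc\C_d^\eps$.

For transitivity, let $a\cov_A U\cov_A W$ and $b<a$. Choose $b'$ with
$b<b'<a$, and let $V$ be given by Lemma \ref{lem:wc}(5). Each $v\in V$
is strictly below a member of $U$, so $A\cap v_*\wc W$. Hence
$A\cap b_*\wc W$ by Lemma \ref{lem:wc}(3).

Statement (1) holds because each point of $a_*$ lies in some $b<a$.
Statement (2) holds because $A$ is empty or contained in a ball. For the
same reason, (2) and Lemma \ref{lem:wc}(5) give compactness.

Finally, let $\Pos$ be the set of those $a$ for which $a_*$ meets $A$.
It is splitting by (1). If $b<a$, then a witness of $b_*\wc\{a\}$ also
witnesses $A\cap b_*\wc\{a\}\cap\Pos$. Indeed, $a\in\Pos$ as soon as a
point of $A\cap b_*$ is given.
\end{proof}

\subsection{The cover}
We wish to intersect all the covers $\cov_A$. Predicatively, this needs
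the following lemma.

\begin{lem}\label{lem:set}
The closed totally bounded subsets of $X$ form a set $\mathfrak{K}(X)$.
\end{lem}
\begin{proof}
Let $R$ be a full set of total relations from the set of radii to
$\Fin(X)$. For $r\in R$, put
\[
 K_r=\{x\in X\mid(\forall((d,\eps),Z)\in r)(\exists z\in Z)\
 d(x,z)<\eps\}.
\]
Let $K$ be closed and totally bounded. The relation ``$Z$ is a net of
$K$ for $(d,\eps)$'' is total, so it includes some $r\in R$. Then
$K\subseteq K_r$, and $K_r$ is contained in the closure of $K$. Thus
$K=K_r$. So $\mathfrak{K}(X)$ is obtained from $\{K_r\mid r\in R\}$ by
bounded separation.
\end{proof}

\begin{defi}
The \emph{compactly generated completion} $\K(X)$ has the base
$(U_X,\leq)$ and the cover
\[
 a\cov U\iff a\cov_A U\text{ for every totally bounded }A\subseteq X.
\]
\end{defi}

The closure $K$ of a totally bounded set $A$ is totally bounded, and
$a\cov_K U$ implies $a\cov_A U$. So it is enough to quantify over the
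set $\mathfrak{K}(X)$. By Lemma \ref{lem:covA}(2),
\begin{equation}\label{eq:top}
 U_X\cov U\iff A\wc U\text{ for every totally bounded }A\subseteq X.
\end{equation}

\begin{thm}\label{thm:K}
$\K(X)$ is an overt, completely regular, set-presented formal topology
that satisfies \textup{(U1)} and \textup{(U2)}. Each $\Diamond x$ is a
formal point of $\K(X)$, and if $X$ is complete there are no others. If
$X$ is locally compact, then $\K(X)=\U(X)$.
\end{thm}
\begin{proof}
By Lemmas \ref{lem:covA} and \ref{lem:set}, $\cov$ is a cover satisfying
(U1) and (U2). In particular, $\K(X)$ is a subtopology of $\U(X)$, and
it is completely regular by (K3).

Singletons are totally bounded, so $a\cov U$ implies
$a_*\subseteq U_*$. Hence each $\Diamond x$ is a formal point. As $a_*$
is always inhabited, $\K(X)$ is overt with $\Pos=U_X$. A formal point of
$\K(X)$ is also one of $\U(X)$, which gives the claim for complete $X$.

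For the set-presentation, put
$I_a=\mathfrak{K}(X)\times\{b\mid b<a\}$. By Fullness and Strong
Collection, there is a set $R$ of relations with values in $\Fin(U_X)$
which includes, for each $a$, a full set of total relations from $I_a$
to $\Fin(U_X)$. For $r\in R$, let $U_r$ be the union of the range of
$r$. Suppose that $a\cov U$. By Lemma \ref{lem:wc}(5), the relation
\[
 \{((K,b),U_0)\in I_a\times\Fin(U)\mid K\cap b_*\wc U_0\}
\]
is total on $I_a$. So it includes some $r\in R$ that is total on $I_a$,
and then $a\cov U_r\subseteq U$.

Finally, let $X$ be locally compact and $a\cov U$. Take a compact set
$K\supseteq a_*$. For each $b<a$, Lemma \ref{lem:wc}(5) gives a finitely
enumerable $V<U$ with $b_*=K\cap b_*\subseteq V_*$. Thus $a\cov_{\U}U$
by (K1).
\end{proof}

\begin{example}
Present Baire space by its usual base of finite sequences, and let $U$
be a set of finite sequences closed under extension. Then $U$ covers the
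point-set topology if it is a bar, and it covers $\U(\N^\N)$ if it is an
inductive bar. By \eqref{eq:top}, it covers $\K(\N^\N)$ if it is a
uniform bar of each fan $\{x\mid x\leq h\}$, where $h\in\N^\N$.
\end{example}

\section{Functorial embedding}\label{sec:Emb}

\subsection{Continuous functions}

\begin{defi}
A function $f\colon(X,M)\to(Y,N)$ is \emph{continuous} if it is uniformly
continuous near every totally bounded $A\subseteq X$. That is, for every
radius $(\rho,\delta)$ of $Y$ there is a radius $(d,\eps)$ of $X$ such
that
\[
 (\forall x\in A)(\forall x'\in X)\quad
 d(x,x')<\eps\implies\rho(f(x),f(x'))<\delta .
\]
\end{defi}

If $X$ is complete, this is uniform continuity near every compact image:
compact images are totally bounded, and totally bounded sets have
compact closures. If $X$ is locally compact, it is uniform continuity on
every ball, the notion used in \cite{Palmgren07,Kawai17}. A continuous
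function sends totally bounded sets to totally bounded sets, so
continuous functions compose. Let $\mathbf{CUnif}$ be the category of
complete uniform spaces and continuous functions.

As in \cite{Palmgren07,Kawai17}, we associate with $f$ the relation
\[
 a\mathrel{r_f}b\iff(\exists b'<b)\ f[a_*]\subseteq b'_* .
\]

\begin{lem}\label{lem:pull}
Let $f\colon X\to Y$ be continuous, and let $B$ be a subset of a totally
bounded set $A\subseteq X$. If $f[B]\wc W$, then $B\wc r_f^{-}W$.
\end{lem}
\begin{proof}
Let $(\rho,\delta)$ witness $f[B]\wc W$. Choose $(d,\eps)$ such that
$f[\Ball_d(x,\eps)]\subseteq\Ball_\rho(f(x),\delta/2)$ for all $x\in A$.
For $x\in B$, we have $\ball_\rho(f(x),\delta/2)<w$ for some $w\in W$.
Thus $\ball_d(x,\eps)\mathrel{r_f}w$.
\end{proof}

\begin{prop}\label{prop:map}
If $f\colon X\to Y$ is continuous, then $r_f$ is a formal topology map
$\K(X)\to\K(Y)$, and $r_f\Diamond x=\Diamond f(x)$ for all $x\in X$.
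\end{prop}
\begin{proof}
By Lemma \ref{lem:pull}, to prove $a\cov r_f^{-}W$ it suffices to show
that $f[A\cap a_*]\wc W$ for every totally bounded $A$.

(M1) This holds because $Y\wc U_Y$.

(M2) Let $a\in r_f^{-}b\downarrow r_f^{-}c$. By Lemma \ref{lem:wc}(4),
we have $f[a_*]\wc\{b\}$ and $f[a_*]\wc\{c\}$. Hence
$f[a_*]\wc b\downarrow c$.

(M3) Let $b\cov W$ and $f[a_*]\subseteq b'_*$ with $b'<b$. Since $f[A]$
is totally bounded, we have
$f[A\cap a_*]\subseteq f[A]\cap b'_*\wc W$.

Clearly $r_f\Diamond x\subseteq\Diamond f(x)$. Conversely, if
$f(x)\in b_*$, then $f(x)\in b'_*$ for some $b'<b$. By continuity near
$\{x\}$, some ball around $x$ is mapped into $b'_*$.
\end{proof}

\begin{prop}\label{prop:Full}
Let $X$ and $Y$ be uniform spaces. Let $\mathcal{T}$ be a formal topology
on $(U_Y,\leq)$ that satisfies \textup{(U1)} and \textup{(U2)}, and whose
formal points are all of the form $\Diamond y$. Let
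$r\colon\K(X)\to\mathcal{T}$ be a formal topology map. Then the function
$f\colon X\to Y$ defined by $\Diamond f(x)=r\Diamond x$ is continuous,
and $r=r_f$.
\end{prop}
\begin{proof}
The function is well defined because $\Diamond y$ determines $y$. By its
definition,
\begin{equation}\label{eq:r}
 a\mathrel{r}b\implies f[a_*]\subseteq b_* .
\end{equation}
By (M1), (M3) and (U2), we have $U_X\cov r^{-}\C_\rho^\delta$ for each
radius $(\rho,\delta)$ of $Y$.

Let $A$ be totally bounded. By \eqref{eq:top}, some $(d,\eps)$ witnesses
$A\wc r^{-}\C_\rho^\delta$. By \eqref{eq:r}, $f$ maps each
$\Ball_d(x,\eps)$ with $x\in A$ into a $\rho$-ball of radius $\delta$.
So $\rho(f(x),f(x'))<2\delta$ whenever $x\in A$ and $d(x,x')<\eps$. Thus
$f$ is continuous.

By (U1), (M3) and \eqref{eq:r}, we have
$r^{-}b\cov r^{-}\{b'\mid b'<b\}\subseteq r_f^{-}b$. Conversely, let
$f[a_*]\subseteq\Ball_\rho(y,\eta)$ with $\ball_\rho(y,\eta)<b$. Choose
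$\delta$ with $\ball_\rho(y,\eta+2\delta)\leq b$. We have
$a\cov a\downarrow r^{-}\C_\rho^\delta$. Let $c$ belong to the
right-hand side, say $c\leq a$ and
$c\leq c'\mathrel{r}\ball_\rho(z,\delta)$. The image under $f$ of the
centre of $c$ lies in both $\Ball_\rho(y,\eta)$ and
$\Ball_\rho(z,\delta)$. Hence $\rho(y,z)<\eta+\delta$, and so
$\ball_\rho(z,\delta)\leq b$. It follows that $c\cov r^{-}b$. Therefore
$a\cov r^{-}b$.
\end{proof}

\begin{thm}\label{thm:Main}
The assignments $X\mapsto\K(X)$ and $f\mapsto r_f$ define a full and
faithful functor
\[
 \K\colon\mathbf{CUnif}\to\FTop
\]
whose values are overt, completely regular and set-presented. On locally
compact spaces, it coincides with the localic completion functor $\U$.
\end{thm}
\begin{proof}
Let $Y$ be complete. By Theorem \ref{thm:K},
Proposition \ref{prop:Full} applies to $\mathcal{T}=\K(Y)$. Together with
Proposition \ref{prop:map}, it shows that $f\mapsto r_f$ is a bijection
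between continuous functions and formal topology maps. The inverse
bijection takes a map to its action on formal points, and this preserves
identities and composition. The remaining assertions are in
Theorem \ref{thm:K}.
\end{proof}

Proposition \ref{prop:Full} also applies to $\mathcal{T}=\U(Y)$. So for
complete $Y$, every map $\K(X)\to\U(Y)$ factors through $\K(Y)$.

\subsection{Preservation properties}

\begin{prop}\label{prop:pres}
Let $X$ and $Y$ be complete uniform spaces.
\begin{enumerate}
 \item $\K(X)$ is compact if and only if $X$ is compact.
 \item Let $f\colon X\to Y$ be continuous and $W\subseteq U_Y$. Then
 $r_f$ factors through the open subtopology given by $W$, i.e.\
 $U_X\cov r_f^{-}W$, if and only if $f[K]\wc W$ for every compact
 $K\subseteq X$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $X$ is totally bounded, then $\cov$ equals $\cov_X$, which is
compact by Lemma \ref{lem:covA}. Conversely, the centres of a finite
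subcover of $\C_d^\eps$ form a net of $X$.

(2) The condition is sufficient by \eqref{eq:top} and
Lemma \ref{lem:pull}. Conversely, let $U_X\cov r_f^{-}W$ and let $K$ be
compact. As $\cov_K$ is compact, $K$ is contained in finitely many balls
$a$ from $r_f^{-}W$. Each of them satisfies $f[a_*]\wc W$ by
Lemma \ref{lem:wc}(4). Hence $f[K]\wc W$.
\end{proof}

For example, a continuous $f\colon X\to\R$ is positive in the point-free
sense exactly when it has a positive lower bound on each compact subset.

\begin{thm}[REA]\label{thm:Prod}
If $X$ is complete and $L$ is locally compact, then the projections
exhibit $\K(X\times L)$ as the product $\K(X)\times\K(L)$.
\end{thm}
\begin{proof}
We have $\K(L)=\U(L)$. By (K2), the product
$\mathcal{P}=\K(X)\times\U(L)$ is the subtopology of $\U(X\times L)$
obtained by adding the covers of $\K(X)$ in the first coordinate. The
projections are continuous, so $\K(X\times L)$ is a subtopology of
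$\mathcal{P}$. It remains to show that $w\cov W$ in $\K(X\times L)$
implies $w\cov_{\mathcal{P}}W$.

By (U1), it suffices to prove $a\times c\cov_{\mathcal{P}}W$ for each
ball $a\times c<w$. Put
\[
 U=\{e\in U_X\mid e\times c\cov_{\mathcal{P}}W\}.
\]
Take a compact set $L_0\supseteq c_*$, and let $A\subseteq X$ be totally
bounded. As $A\times L_0$ is totally bounded, some radius
$((d,\rho),\eps)$ witnesses $(A\cap a_*)\times c_*\wc W$.

Let $x\in A\cap a_*$. Each member of $c\downarrow\C_\rho^\eps$ has its
centre $y$ in $c_*$ and lies below $\ball_\rho(y,\eps)$. For such $y$,
the ball $\ball_d(x,\eps)\times\ball_\rho(y,\eps)$ lies below a member
of $W$. Since $c\cov c\downarrow\C_\rho^\eps$, we obtain
$\ball_d(x,\eps)\in U$. Thus $A\cap a_*\wc U$ for every $A$. So $a\cov U$
in $\K(X)$, and hence $a\times c\cov_{\mathcal{P}}W$.
\end{proof}

In particular, $\K$ preserves homotopies, continuous actions of locally
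compact groups, and scalar multiplication in Banach spaces.

\subsection{Function spaces}
A weaker notion of continuity asks only for uniform continuity \emph{on}
each compact subset. Let $\mathbf{CUnif}_c$ be the category of complete
uniform spaces with these functions. On locally compact spaces, the two
notions agree.

\begin{thm}\label{thm:CCC}
The category $\mathbf{CUnif}_c$ is cartesian closed. There is a full and
faithful functor from $\mathbf{CUnif}_c$ to the overt, completely
regular, set-presented formal topologies whose restriction to locally
compact spaces is isomorphic to $\U$.
\end{thm}
\begin{proof}
\emph{The embedding.} For a complete space $(X,M)$, let $M^+$ consist of
all pseudometrics $e$ on $X$ such that the identity $(X,M)\to(X,e)$ is
uniformly continuous on each compact subset. This is a set by
Lemma \ref{lem:set}. It includes $M$ and is closed under maxima. Put
$X^+=(X,M^+)$. The spaces $X$ and $X^+$ have the same totally bounded
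subsets, and they induce the same uniformity on each of them.

A function $f\colon X\to Y$ belongs to $\mathbf{CUnif}_c$ if and only if
it is continuous from $X^+$ to $Y^+$. Indeed, in the first case $f$ pulls
back each pseudometric of $Y^+$ to a member of $M^+$, so it is even
uniformly continuous. The converse follows by restricting to compact
subsets.

We do not claim that $X^+$ is complete. However, we show that every
formal point $\alpha$ of $\K(X^+)$ is of the form $\Diamond x$. The
identity $X^+\to X$ is continuous, so by Proposition \ref{prop:map} it
sends $\alpha$ to a formal point of $\K(X)$, given by some $x\in X$. Then
$\alpha$ contains no ball $\ball_d(y,\eps)$ with $d\in M$ and
$d(x,y)>2\eps$, since such a ball is related to $\ball_d(y,2\eps)$. For a
radius $(e,\delta)$ of $X^+$, put
\[
 W=\{\ball_e(x,\delta)\}\cup
 \{\ball_d(y,\eps)\mid d\in M,\ d(x,y)>2\eps\}.
\]
Let $A$ be totally bounded. So is $A\cup\{x\}$. Hence there is a radius
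$(d,\eps)$ of $X$ such that $d(x,y)<3\eps$ implies $e(x,y)<\delta/2$ for
$y\in A$. Each $y$ satisfies $d(x,y)<3\eps$ or $d(x,y)>2\eps$. So the
radius $(\max(d,e),\min(\eps,\delta/2))$ witnesses $A\wc W$.

By \eqref{eq:top}, $W$ covers $\K(X^+)$, so $\alpha$ meets $W$. Thus
$\ball_e(x,\delta)\in\alpha$ for every $(e,\delta)$, which gives
$\Diamond x\subseteq\alpha$. Conversely, let $a\in\alpha$. By (U1), there
are $\ball_e(z,\eta)\in\alpha$ and $\delta$ with
$\ball_e(z,\eta+\delta)\leq a$. The balls $\ball_e(z,\eta)$ and
$\ball_e(x,\delta)$ have a common lower bound. So $e(z,x)<\eta+\delta$,
and $x\in a_*$.

Propositions \ref{prop:map} and \ref{prop:Full} now show that
$X\mapsto\K(X^+)$ is a full and faithful functor. If $X$ is locally
compact, the identity $X\to X^+$ is uniformly continuous on each ball,
hence continuous. So $\K(X^+)\cong\K(X)=\U(X)$, naturally in $X$.

\emph{Cartesian closure.} Finite products are the usual ones. Let
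$C(X,Y)$ be the set of morphisms from $X$ to $Y$. Equip it with the
finite maxima of the pseudometrics
\[
 \rho_K(f,g)=\sup\bigl(\{0\}\cup\{\rho(f(x),g(x))\mid x\in K\}\bigr),
\]
where $\rho$ is a pseudometric of $Y$ and $K\in\mathfrak{K}(X)$. The
supremum exists by total boundedness.

A Cauchy filter on $C(X,Y)$ converges pointwise to some function $f$. If
the filter contains $\Ball_{\rho_K}(g,\delta)$, then
$\rho(f(x),g(x))\leq\delta$ on $K$. Hence $f\in C(X,Y)$, and the filter
converges to $f$. So $C(X,Y)$ is complete.

Let $H\subseteq C(X,Y)$ and $K\subseteq X$ be compact. The members of a
net of $H$ for $(\rho_K,\delta)$ have a common radius $(d,\eps)$ of
uniform continuity on $K$ for $(\rho,\delta)$. Then
$\rho(g(x),g'(x'))<4\delta$ whenever $g,g'\in H$, $x,x'\in K$,
$\rho_K(g,g')<\delta$ and $d(x,x')<\eps$. Every compact subset of a
product lies in a product of compact sets, so evaluation is a morphism.
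Finally, a morphism $Z\times X\to Y$ is uniformly continuous on each
product of compact sets. This says that its transpose is a morphism
$Z\to C(X,Y)$.
\end{proof}

Thus $\FTop$ has a cartesian closed full subcategory containing $\U(X)$
for all locally compact $X$. Its products are those of uniform spaces,
and by Section \ref{sec:Opt} they need not be products in $\FTop$.

\section{A point-free description}\label{sec:PF}

The definition of $\K(X)$ refers to subsets of $X$. For metric spaces,
we now recover $\K(X)$ from the formal topology $\U(X)$ alone.

\begin{thm}[REA, DC]\label{thm:Join}
Let $(X,d)$ be a complete metric space. Every map from a compact overt
formal topology to $\U(X)$ factors through $\K(X)$. Consequently,
$\K(X)$ is the join of the compact overt subtopologies of $\U(X)$.
\end{thm}
\begin{proof}
Let $\mathcal{S}$ be compact and overt, and let
$r\colon\mathcal{S}\to\U(X)$. Put
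\[
 P=r\Pos,\qquad K=\{x\in X\mid\Diamond x\subseteq P\}.
\]
The set $P$ is splitting in $\U(X)$, and $r^{-}W\cov r^{-}(W\cap P)$ for
every $W\subseteq U_X$. We omit the subscript $d$.

\emph{Every $b\in P$ contains a point of $K$.} By (U1), (U2) and DC,
there is a sequence $b=b_0>b_1>\cdots$ in $P$ whose radii tend to $0$.
The centres converge to a point $x\in b_*$. Every ball containing $x$
lies above some $b_n$, and so belongs to $P$. Thus $x\in K$.

\emph{$K$ is totally bounded.} We have $S\cov\Pos\cap r^{-}\C^\eps$. By
compactness, there are balls $e_i=\ball(x_i,\eps)\in P$, for $i<n$, with
$S\cov r^{-}\{e_i\mid i<n\}$. Choose $y_i\in K\cap(e_i)_*$. Let $x\in K$
and put $e=\ball(x,\eps)$. Some $c\in\Pos$ is related to $e$, and
$c\cov r^{-}(e\downarrow\{e_i\mid i<n\})$ by (M2). So $e\downarrow e_i$
is inhabited for some $i$, and then $d(x,y_i)<3\eps$.

\emph{If $a\cov_K U$, then $r^{-}a\cov r^{-}U$.} By (U1), it suffices to
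show that $r^{-}b\cov r^{-}U$ for $b<a$. Let the radius $2\theta$ witness
$K\cap b_*\wc U$. We have
\[
 r^{-}b\cov r^{-}\bigl(P\cap(b\downarrow\C^\theta)\bigr).
\]
A ball $e$ in $P\cap(b\downarrow\C^\theta)$ has radius at most $\theta$,
and it contains a point $x\in K\cap b_*$. Hence
$e\leq\ball(x,2\theta)\leq u$ for some $u\in U$, as required.

Therefore $r$ factors through the subtopology given by $\cov_K$, and so
through $\K(X)$. In particular, $\K(X)$ contains every compact overt
subtopology of $\U(X)$. By definition and Lemma \ref{lem:covA}, it is a
join of such subtopologies.
\end{proof}

\begin{cor}[REA, DC]
For complete metric spaces $X$ and $Y$, the continuous functions
$X\to Y$ correspond bijectively to the formal topology maps into $\U(Y)$
defined on the join of the compact overt subtopologies of $\U(X)$.
\end{cor}

\section{Optimality of the embedding}\label{sec:Opt}

We show that two restrictions in Section \ref{sec:Emb}, completeness in
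Theorem \ref{thm:Main} and the hypothesis on $L$ in
Theorem \ref{thm:Prod}, cannot be dropped by choosing a different
functor.

\subsection{Completeness}

\begin{thm}\label{thm:LLPO}
Let $\mathbf{C}$ be a category of metric spaces and functions. Suppose
that it contains the compact intervals (including $\{0\}$), the subspace
$J=[-1,0]\cup[0,1]$ of $\R$, and all uniformly continuous functions
between these. Suppose that $F\colon\mathbf{C}\to\FTop$ is a full functor
that agrees with $\U$ on compact intervals. Then $x\leq0$ or $x\geq0$
for every $x\in[-1,1]$. In particular, LLPO holds.
\end{thm}
\begin{proof}
The topologies $\U[-1,0]$ and $\U[0,1]$ are the closed subtopologies of
$\U[-1,1]$ complementary to the disjoint opens $u=(0,1]$ and $v=[-1,0)$.
Their intersection is the point $0$. In any frame with $u\wedge v=0$, the
map $w\mapsto(w\vee u,w\vee v)$ identifies the frame with the pullback of
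${\uparrow}u$ and ${\uparrow}v$ over ${\uparrow}(u\vee v)$. So $\U[-1,1]$
is the pushout of $\U[-1,0]$ and $\U[0,1]$ over that point.

Applying $F$ to the inclusions of the two intervals into $J$, we obtain
a map $s\colon\U[-1,1]\to F(J)$. If $i\colon J\to[-1,1]$ is the
inclusion, then $F(i)\circ s$ is the identity, by the uniqueness part of
the pushout property. Let $x\in[-1,1]$. By fullness, the formal point
$s\Diamond x$ comes from some $x'\in J$. Applying $F(i)$ gives $x'=x$.
Hence $x\in J$.
\end{proof}

\subsection{Products}
In this subsection, we reason in IZF, which includes CZF and in which
$\FTop$ is equivalent to the category of locales. An \emph{extension} is
a functor $F$ from the complete separable metric spaces and continuous
functions to $\FTop$ whose restriction to locally compact spaces is
isomorphic to $\U$. We assume nothing else about $F$. Both functors of
Section \ref{sec:Emb} restrict to extensions.

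Let $G=\Z^\N$, with pointwise addition and the metric
$d(x,y)=\inf\{2^{-n}\mid\overline{x}n=\overline{y}n\}$. Consider the
following two statements.
\begin{enumerate}
 \item[(N)] Let $V\subseteq G$. Suppose that every sequence $(g_k)$ with
 $g_k\in[0^k]$ is eventually in $V$. Then $[0^n]\subseteq V$ for some
 $n$.
 \item[(B)] There is a decidable set $P$ of finite sequences of integers,
 closed under extension, such that
 \begin{enumerate}
  \item[(i)] for each $h\in\N^\N$ there is $N$ such that $P$ contains
  every $\sigma$ of length $N$ with $|\sigma(i)|\leq h(i)$ for all $i<N$;
  \item[(ii)] if $\sigma*\langle n\rangle\in P$ for all $n\in\Z$, then
  $\sigma\in P$;
  \item[(iii)] the empty sequence is not in $P$.
 \end{enumerate}
\end{enumerate}

\begin{prop}\label{prop:NoProd}
If \textup{(N)} and \textup{(B)} hold, then no extension preserves the
product $G\times G$.
\end{prop}
\begin{proof}
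Suppose that an extension $F$ preserves it. Each $x\in G$ is a morphism
from the one-point space, so it gives a point $F(x)$ of $F(G)$. For an
open $A$ of $F(G)$, let $A_*$ be the set of $x\in G$ such that $F(x)$
lies in $A$. The operation $A\mapsto A_*$ sends joins to unions.

\emph{Step 1: $A_*$ is open in $G$.} Let $x\in A_*$, and let
$g_k\in[0^k]$ for each $k$. Let $\N_\infty\subseteq G$ be the compact
space of binary sequences with at most one $1$, and let $\underline{k}$
be the sequence with a $1$ at position $k$. Define a uniformly continuous
function $c\colon\N_\infty\to G$ by
\[
 c(s)(i)=x(i)+\sum_{k\leq i}s(k)g_k(i).
\]
Then $c(0)=x$ and $c(\underline{k})=x+g_k$. The inverse image of $A$
under $F(c)$ is an open of $\U(\N_\infty)$ containing the point $0$. It
contains a ball around that point, and hence contains $\underline{k}$
for all large $k$. So $x+g_k\in A_*$ for all large $k$. By (N), applied
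to $A_*-x$, we have $[\overline{x}n]\subseteq A_*$ for some $n$.

\emph{Step 2: a cover by rectangles.} By (i), we can define
$\varphi\colon G\to\N$ by letting $\varphi(x)$ be the least $k$ with
$\overline{x}k\in P$. A totally bounded set $K\subseteq G$ is bounded
coordinatewise by some $h$. For the corresponding $N$, the function
$\varphi$ is constant on $[\overline{x}N]$ for each $x\in K$. So
$\varphi$ is continuous, and so is $\psi(x,y)=\varphi(x+y)$.

Now $F(\psi)$ is a map $F(G)\times F(G)\to\U(\N)$. The balls
$\ball(k,1)$ cover $\U(\N)$, and each contains only the point $k$. Their
inverse images are joins of rectangles. Hence $F(G)\times F(G)$ is
covered by rectangles $A\times B$ for which there is $k$ with
\begin{equation}\label{eq:rect}
 \varphi(x+y)=k\quad\text{for all }x\in A_*\text{ and }y\in B_* .
\end{equation}

\emph{Step 3: a saturated relation.} Let $R$ be the set of pairs $(A,B)$
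of opens such that $\sigma+\tau\in P$ whenever $\sigma$ and $\tau$ have
the same length, $[\sigma]\subseteq A_*$ and $[\tau]\subseteq B_*$. This
relation is symmetric and downward closed. We claim that $(A,B)\in R$ if
and only if
\begin{equation}\label{eq:R}
 \overline{x}n+\tau\in P\quad\text{whenever }x\in A_*,\
 [\tau]\subseteq B_*\text{ and }\tau\text{ has length }n.
\end{equation}
Clearly \eqref{eq:R} implies $(A,B)\in R$. Conversely, let $(A,B)\in R$,
and let $x$, $\tau$ and $n$ be as in \eqref{eq:R}. By Step 1, there is
$m\geq n$ with $[\overline{x}m]\subseteq A_*$. Since $\Z$ is a group,
every extension of $\overline{x}n+\tau$ of length $m$ has the form
$\overline{x}m+\tau'$ with $\tau'$ extending $\tau$. So all these
extensions are in $P$. Using (ii) $m-n$ times, we get
$\overline{x}n+\tau\in P$.

Condition \eqref{eq:R} is preserved by joins in the variable $A$. By
symmetry, $R$ is closed under joins in each variable separately. Thus
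$R$ is an element of the frame of $F(G)\times F(G)$, in its usual
presentation as a tensor product.

Suppose that $A\times B$ satisfies \eqref{eq:rect}. Let $\sigma,\tau$
have length $n$, with $[\sigma]\subseteq A_*$ and $[\tau]\subseteq B_*$.
Each extension of $\sigma+\tau$ of length $\max(n,k)$ is an initial
segment of some $x+y$ with $x\in A_*$ and $y\in B_*$, so it is in $P$. By
(ii), $\sigma+\tau\in P$. Hence $(A,B)\in R$.

By Step 2, $R$ is therefore the top element, and it contains the pair of
top opens. Taking $\sigma$ and $\tau$ empty contradicts (iii).
\end{proof}

It remains to find a model of (N) and (B), for which we work in ZFC. Let
$Q\subseteq\{0,1\}^\N$ be the space of eventually zero sequences. The
topological model over $Q$ satisfies IZF \cite{Grayson}. Like every
topological model, it satisfies the full Fan theorem \cite{FH}. Every
open cover of an open subset of $Q$ is refined by a partition into clopen
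sets. So an existential statement valid on an open set has a witness on
the whole of that set, and DC follows by iteration. The elements of $G$
over an open set $O$ are the continuous functions $O\to\Z^\N$.

\begin{lem}\label{lem:model}
Both \textup{(N)} and \textup{(B)} hold in the model over $Q$.
\end{lem}
\begin{proof}
(N) Suppose that the hypothesis on $V$ holds on an open set $O$, and
that the conclusion holds on no neighbourhood of a point $t\in O$. Let
$O_0\supseteq O_1\supseteq\cdots$ be a base of clopen neighbourhoods of
$t$ inside $O$. For each $k$, the statement $[0^k]\subseteq V$ does not
hold on $O_k$. So there are $t_k\in O_k$ and a continuous function $g_k$
into $[0^k]$, defined on a clopen neighbourhood of $t_k$, such that
$g_k\in V$ holds on no neighbourhood of $t_k$. Extend $g_k$ by $0$ to all
of $O$. Then $(g_k)$ is a sequence in the model. By hypothesis, there are
$n$ and $m$ such that $g_k\in V$ holds on $O_m$ for all $k\geq n$. Taking
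$k=\max(n,m)$ gives a contradiction.

(B) For a sequence $\sigma$ of length $j$ with non-negative entries, let
\[
 w(\sigma)=0^{\sigma(0)}1\,0^{\sigma(1)}1\cdots0^{\sigma(j-1)}1 .
\]
Give the statement $\sigma\in P$ the truth value
$Q\setminus[w(\sigma)]$. If $\sigma$ has a negative entry, give it the
value $Q$. These values are clopen and increase with $\sigma$, so $P$ is
decidable and closed under extension. The value for the empty sequence
is empty, which gives (iii).

For (ii), we may assume that $\sigma$ has no negative entry. The only
point of $[w(\sigma)]$ outside all the sets $[w(\sigma)0^n1]$ is
$w(\sigma)0^\omega$, and it is not isolated in $Q$. So an open set on
which every $\sigma*\langle n\rangle$ belongs to $P$ is disjoint from
$[w(\sigma)]$.

For (i), let $h$ be defined near $t\in Q$. Write $t=w(\sigma_0)0^\omega$,
and let $j$ be the length of $\sigma_0$. Choose a neighbourhood of $t$ on
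which $h(j)$ has a constant value $m$, and which is contained in
$[w(\sigma_0)0^{m+1}]$. On this neighbourhood, a sequence $\sigma$ of
length $j+1$ can lie outside $P$ only if it extends $\sigma_0$ and
$\sigma(j)>m$. So $N=j+1$ works there.
\end{proof}

Proposition \ref{prop:NoProd} and Lemma \ref{lem:model} give the
following.

\begin{thm}\label{thm:NoProd}
There is a model of IZF with Dependent Choice and the full Fan theorem in
which no extension of $\U$ to the complete separable metric spaces
preserves the product $\Z^\N\times\Z^\N$. Hence no extension can be
proved in that theory to preserve binary products.
\end{thm}

Classically, $\U$ itself is an extension that preserves binary products.
The obstruction in Theorem \ref{thm:NoProd} is therefore specific to
constructive mathematics.

\section{Further work}

Theorem \ref{thm:Join} uses a single metric and DC to find points in a
compact overt subtopology. For a general uniform space such subtopologies
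may lack points, and we do not know a point-free description of $\K(X)$
in that case. It would also be useful to characterise the essential image
of $\K$ without reference to a uniformity. Finally, it remains to
determine exactly which complete spaces can replace the locally compact
factor in Theorem \ref{thm:Prod}.

\end{document}
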